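\documentclass[prl,a4paper,onecolumn,preprint,footinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{The Weyl potential as the cosmological scalar field, without integrability or symmetry: from the big bang to inflation in Weyl-Dirac gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identification of the inflaton with the potential of Weyl's geometry presupposes that the Weyl vector is a gradient. We show that the field equations produce this property. For open sets of solutions of the non-integrable Weyl-Dirac theory, with no symmetry, the big bang is non-oscillatory, the Weyl vector approaches a gradient there, and its potential asymptotically obeys the Einstein and Klein-Gordon equations. For Dirac's Lagrangian this is a proof of stable big bang formation for the Einstein-Proca system, which contains no scalar field. We also construct open sets of complete histories that join such a big bang to a Riemannian de Sitter future. When the square of the Weyl curvature scalar is included, these histories can contain any prescribed number of $e$-folds of slow roll, and the Weyl vector stays arbitrarily close to the gradient of a fixed function of the inflaton at all times.
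\end{abstract}
\maketitle

Inflation~\cite{Inflation} accounts for the smoothness of the Universe and for the seeds of its structure, but it leaves the origin of the inflaton unexplained. De Martini and Santamato~\cite{DS} proposed that this field is the potential $\Phi$ of the Weyl vector, $w=d\Phi$, which governs the change of lengths under parallel transport~\cite{Weyl,Dirac}. From a Weyl-Dirac Lagrangian they obtained the Einstein equation with a scalar source, and they argued that the Universe passes from a Weylian to a Riemannian phase. Their derivation assumes that the geometry is integrable, that the field sits at a stationary point of its potential, and that the gravitational coupling has one particular value. The change of phase is discussed for a homogeneous field. The first assumption is the essential one, since a general solution of the theory has no Weyl potential at all. In this letter the Weyl vector is unrestricted and no symmetry is imposed. We prove that \textit{the Weyl potential, its field equations and the passage to Riemannian geometry all arise from the nonlinear dynamics, for open sets of initial data and for all positive couplings}.\\

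Other work on this idea has either kept integrability as a hypothesis~\cite{Integrable}, or used the fact that an unrestricted Weyl vector is massive~\cite{Smolin,Ghilencea1} and is expected to decouple. The second route leads to Weyl $R^2$ inflation~\cite{Ghilencea2,TangWu}; see also the cosmological models of Ref.~\cite{Harko}. Decoupling says nothing about the big bang, where the mass is negligible compared with the expansion rate. The closest result to ours is due to Henneaux~\cite{Henneaux}. He found, in the billiard approximation, that the longitudinal mode of a charged massive vector acts as a scalar and ends the Belinski-Khalatnikov-Lifshitz oscillations, and he asked for a rigorous treatment. We give one for a neutral vector. Stable big bang formation has been proved by Rodnianski, Speck and Fournodavlos~\cite{RS,FRS}, extended to potentials and further matter~\cite{OPR,AHS}, and localized in space~\cite{BOZ,FG}. To our knowledge, all such theorems in four dimensions without symmetry require an independent scalar field or a stiff fluid. From Ref.~\cite{FRS} we take the strategy of interpolating between pointwise decay and a crude bound on high derivatives. Toward the future, our result is the analogue for a massive vector of the stability theorems of Refs.~\cite{Friedrich,Ringstrom,Svedberg}.\\

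A Weyl geometry is a pair $(g,w)$, to which Dirac added a scalar $\mu$, subject to the changes of calibration
\begin{equation}
g\to e^{2\omega}g,\qquad w\to w+d\omega,\qquad \mu\to e^{-\omega}\mu .
\end{equation}
In signature $(-+++)$ its curvature scalar is $\bar R=R+6\nabla\cdot w-6w^2$. The covariant derivative of $\mu$ is $\mathcal D\mu=d\mu+w\mu$, and the obstruction to local integrability is $W=dw$. We consider
\begin{equation}\label{L}
L=\sqrt{-g}\left\{\alpha\mu^2\bar R+\sigma\bar R^2-\lambda\mu^4-(\mathcal D\mu)^2-\tfrac14\beta^2W_{\mu\nu}W^{\mu\nu}\right\},
\end{equation}
with $\alpha,\beta,\lambda>0$ and $\sigma\ge0$. For $\sigma=0$ this is the Weyl-Dirac Lagrangian with a constant potential, which corresponds to the trapped regime of Ref.~\cite{DS}. For $\sigma>0$ it is the model of Refs.~\cite{Ghilencea2,TangWu}. We work on the branch $\chi\equiv2\alpha\mu^2+4\sigma\bar R>0$ and in the gauge $\chi=1$. All metric statements therefore refer to the gauge-invariant metric $\chi g$, with $8\pi G=1$.

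The reduction of Eq.~(\ref{L}) in this gauge is known~\cite{Smolin,Ghilencea1,Ghilencea2}. Up to a divergence,
\begin{equation}\label{LE}
L=\sqrt{-g}\left\{\tfrac12R-\tfrac12(\partial\phi)^2-V-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu\right\},\qquad F=dA .
\end{equation}
For $\sigma=0$ the field $\mu$ is constant, \textit{the scalar $\phi$ is absent}, and
\begin{equation}\label{zero}
A=\beta w,\qquad m^2=Z/\beta^2,\qquad Z=6+1/\alpha,\qquad V=\lambda/4\alpha^2 .
\end{equation}
For $\sigma>0$ the first two terms of Eq.~(\ref{L}) are equivalent to $\frac12\chi\bar R-(\chi-2\alpha\mu^2)^2/16\sigma$, with $\chi$ auxiliary. Setting $\mu=\sqrt3\sinh(\phi/\sqrt6)$ and completing the square in $w$ gives
\begin{equation}\label{pos}
\begin{gathered}
A=\beta(w-d\Phi),\qquad \Phi=-\ln\cosh\frac{\phi}{\sqrt6},\qquad m=\frac{\sqrt6}{\beta}\cosh\frac{\phi}{\sqrt6},\\
V=\frac{(1-2\alpha\mu^2)^2}{16\sigma}+\lambda\mu^4,\qquad \mu^2=3(e^{-2\Phi}-1).
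\end{gathered}
\end{equation}
In this case we put $Z=6$. The potential is a sum of exponentials of $\Phi$, of the kind proposed in Ref.~\cite{DS}. Its only critical points are a maximum at $\phi=0$ and two minima $\pm\phi_0$, all nondegenerate. In both cases the least value of $V$ is
\begin{equation}
3H_\infty^2\equiv\frac{\lambda}{4\alpha^2+16\sigma\lambda}>0 .
\end{equation}

The distance from the picture of Ref.~\cite{DS} will be measured by
\begin{equation}\label{Delta}
\begin{gathered}
\Delta=\frac{|w-d\Phi|}{H}+\frac{|W|+|G-T[\phi]|+|\Box\phi-V'|}{H^2},\\
T_{\mu\nu}[\phi]=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+V\right].
\end{gathered}
\end{equation}
Here $G$ is the Einstein tensor, $3H$ is the modulus of the mean curvature of the time slices, and $|\cdot|$ is the Euclidean norm of the components in an orthonormal frame adapted to the slices. Thus $\Delta=0$ says that the geometry is integrable and that its potential obeys the equations of inflation theory. For $\sigma=0$ the function $\Phi$ has still to be constructed, and $\phi$ in Eq.~(\ref{Delta}) stands for $\sqrt Z\,\Phi$.\\

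Let us write the field equations without any symmetry. Take $g=-N^2d\tau^2+h_{IJ}dx^Idx^J$ and $e_0=N^{-1}\partial_\tau$, and let the orthonormal triad $e_i=e_i^I\partial_I$ be Fermi transported along $e_0$. Define
\[
K_{ij}=g(\nabla_{e_i}e_0,e_j),\quad \theta=K_{ii},\quad a_i=e_i\ln N,\quad [e_i,e_j]=c_{ijk}e_k ,
\]
and let $D$, $r_{ij}$ and $r$ be the connection, Ricci tensor and curvature scalar of $h$. The matter variables are
\[
\Pi=e_0\phi,\quad \psi_i=e_i\phi,\quad P=mA(e_0),\quad Q_i=mA(e_i),\quad E_i=F_{0i},\quad B_i=\tfrac12\epsilon_{ijk}F_{jk},
\]
and we put $\nu=m'/m$. For $\sigma=0$ the quantities $\phi,\Pi,\psi,\nu$ are to be dropped. A hat denotes multiplication by $N$, so that $\hat K=NK$, $\hat e_i=Ne_i$, and so on.

We use two gauges, labelled by $f$. For $f=1$, $\tau$ is harmonic, as in the billiard picture~\cite{DHN}, and the initial lapse is free. For $f=0$, $N=1$ and $a=0$. The gauge condition, the commutator $[\partial_\tau,e_i]=-\hat K_{ij}e_j$ and the Jacobi identity give
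\begin{equation}\label{frame}
\begin{gathered}
\partial_\tau N=f\hat\theta N,\qquad \partial_\tau e_i^I=-\hat K_{ij}e_j^I,\qquad \partial_\tau a_i=fe_i\hat\theta-\hat K_{ij}a_j,\\
\partial_\tau c_{ijk}=e_j\hat K_{ik}-e_i\hat K_{jk}+c_{ijl}\hat K_{lk}-\hat K_{il}c_{ljk}-\hat K_{jl}c_{ilk}.
\end{gathered}
\end{equation}
The Euler-Lagrange equations of Eq.~(\ref{LE}), together with $F=dA$ and their consequence $\nabla\cdot(m^2A)=0$, read
\begin{equation}\label{evol}
\begin{aligned}
(e_0+\theta)K_{ij}&=-r_{ij}+D_ia_j+a_ia_j+\psi_i\psi_j+Q_iQ_j\\
&\quad-E_iE_j-B_iB_j+\left(V+\tfrac12E^2+\tfrac12B^2\right)\delta_{ij},\\
(e_0+\theta)\Pi&=(D+a)\cdot\psi-V'+\nu(P^2-Q^2),\\
e_0\psi&=(D+a)\Pi-K\psi,\\
(e_0+\theta)P&=(D+a+\nu\psi)\cdot Q-\nu\Pi P,\\
e_0Q&=(D+a-\nu\psi)P-KQ+\nu\Pi Q+mE,\\
(e_0+\theta)E&=-(D+a)\times B+KE-mQ,\\
(e_0+\theta)B&=(D+a)\times E+KB .
\end{aligned}
\end{equation}
The constraints are
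\begin{equation}\label{con}
\begin{gathered}
r+\theta^2-|K|^2=\Pi^2+\psi^2+P^2+Q^2+E^2+B^2+2V,\\
D_jK_{ij}-D_i\theta=\Pi\psi_i+PQ_i+(E\times B)_i,\qquad D\cdot E=-mP .
\end{gathered}
\end{equation}
These equations hold for either time orientation of $e_0$. By \textit{data} we always mean smooth solutions of Eq.~(\ref{con}).

The local Cauchy problem is standard. Put $A=A'+d\Sigma$ and impose wave coordinates and the Lorenz gauge on $A'$. One obtains a quasidiagonal system of wave equations for $(g,\phi,A',\Sigma)$. The equation for $\Sigma$ is the conservation of the current, so the gauge conditions propagate as in Einstein-Maxwell theory. Local existence, geometric uniqueness, finite speed of propagation and Cauchy stability follow~\cite{CB}. Either of our gauges is then reached by solving $\Box\tau=0$, or the geodesic equation, and transporting the frame. We therefore need only a priori estimates, and we may use the constraints in deriving them.

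We first put the system in symmetric hyperbolic form, as was done for the vacuum equations with $f=0$ in Ref.~\cite{FS}. Replace $c$ by the equivalent variable $\Gamma$, defined by
\[
g(D_{e_i}e_j,e_k)=\tfrac12(c_{ijk}-c_{jki}+c_{kij})=\epsilon_{jkl}\Gamma_{il}.
\]
Write $(\curl X)_{ij}=\epsilon_{ikl}e_kX_{lj}$, and let $\simeq$ denote equality up to undifferentiated terms. The curvature of $h$ satisfies $g(r(e_i,e_j)e_k,e_l)\simeq\epsilon_{ijb}\epsilon_{kld}(\curl\Gamma)_{bd}$. By contraction and the symmetry of $r_{ij}$,
\[
r_{ij}-\tfrac12r\delta_{ij}\simeq(\curl\Gamma)_{ij}.
\]
The first constraint gives $r\simeq0$. The second gives $e_iK_{ij}\simeq e_j\theta$, which also says that the antisymmetric part of $\curl K$ is $\simeq0$. Equation~(\ref{frame}) gives $e_0\Gamma_{ij}\simeq(\curl K)_{ji}$. Hence
\begin{equation}\label{sym}
e_0K_{ij}\simeq-(\curl\Gamma)_{ij}+e_ia_j,\qquad e_0\Gamma_{ij}\simeq(\curl K)_{ij},\qquad e_0a_j\simeq e_iK_{ij},
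\end{equation}
where $a$ and its equation are omitted if $f=0$. This system is symmetric: on multiplying by $K_{ij}$, $\Gamma_{ij}$, $a_j$ and adding, the right-hand sides give $e_k(K_{kj}a_j-\epsilon_{ikl}K_{ij}\Gamma_{lj})$. The pairs $(\Pi,\psi)$, $(P,Q)$ and $(E,B)$ are symmetric as they stand, while $N$, $e_i^I$ and $\phi$ obey ordinary differential equations. The structure survives the passage to hatted variables, because
\begin{equation}\label{hat}
\partial_\tau\hat X=N^2(e_0+f\theta)X,\qquad N^2e_iX=\hat e_i\hat X-\hat a_i\hat X .
\end{equation}
Every spatial derivative then carries a factor $\hat e_i^I$, which measures the coordinate speed of light. This speed decays both toward the big bang and toward the de Sitter future, so a single estimate serves at both ends.\\

\textit{Lemma. Let $v=(y,z)$ be the deviation of the variables from a constant state, with the $\hat e_i^I$ among the components of $y$. Suppose that for small $v$ the field equations imply}
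\begin{align}
\partial_\tau v+M^i\hat e_i^I\partial_Iv&=\mathcal F(v),\label{h1}\\
|\partial_\tau y+\mathcal Ly|&\le C|y|\,(|v|+|\partial v|),\label{h2}\\
\partial_\tau z&=\mathcal B_1(v)[y,y]+\mathcal B_2(v)[y,\partial y].\label{h3}
\end{align}
\textit{Here $\partial$ denotes spatial derivatives, the $M^i$ are constant symmetric matrices, $\mathcal F$ is smooth with $\mathcal F(0)=0$, the $\mathcal B_j$ are bilinear and smooth in $v$, and $\mathcal L$ is a constant matrix whose eigenvalues have real parts greater than $2\kappa>0$. Then there are $s$, $\delta_0$ and $C$ with the following property. If the data satisfy $\|v\|_{H^s}\le\delta\le\delta_0$ on $|x|\le2$, the solution exists on $\Omega=\{\tau\ge0,\ |x|\le1+e^{-\kappa\tau}\}$, and on each slice of $\Omega$}
\begin{equation}\label{est}
\|y\|_{C^3}\le C\delta e^{-\kappa\tau/2},\qquad \|z\|_{C^2}\le C\delta,\qquad \|\partial_\tau z\|_{C^2}\le C\delta^2e^{-\kappa\tau}.
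\end{equation}

To prove this, assume $\|v\|_{C^2}\le\eta$ on the slices $0\le\tau<T$. We choose $s$ first, then $\eta$, then $\delta_0$. The slices are balls of radius between 1 and 2, so the Sobolev, Moser and interpolation inequalities~\cite{Taylor} hold with uniform constants.

Since $|e^{-\mathcal L\tau}|\le Ce^{-2\kappa\tau}$, Eq.~(\ref{h2}) and Gronwall's inequality along the lines $x=\mathrm{const}$ give, for small $\eta$,
\begin{equation}\label{low}
|y|\le C\delta e^{-(2\kappa-C\eta)\tau}\le C\delta e^{-\kappa\tau}.
\end{equation}
The lateral boundary of $\Omega$ moves inward with speed $\kappa e^{-\kappa\tau}$. For small $\delta$ this exceeds the speed of light and all characteristic speeds of Eq.~(\ref{h1}), which are $O(|y|)$. The boundary is therefore spacelike, and no energy enters through it.

Next differentiate Eq.~(\ref{h1}) up to $s$ times, multiply by the same derivative of $v$, and integrate by parts. By Moser's inequalities, the commutators and the term containing $\partial_I\hat e_i^I$ are bounded in $L^2$ by $C_s\|v\|_{C^1}\|v\|_{H^s}$. The same bound holds for $\mathcal F(v)-d\mathcal F(0)v$ in $H^s$. With $b_0=|d\mathcal F(0)|$ we obtain
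\[
\frac{d}{d\tau}\|v\|_{H^s}^2\le2(b_0+C_s\eta)\|v\|_{H^s}^2 .
\]
If $C_s\eta\le1$, then $\|v\|_{H^s}\le\delta e^{(b_0+1)\tau}$, \textit{with a rate that does not depend on $s$}. Fix $s$ so large that $\vartheta=3/(s-2)$ satisfies $\vartheta(b_0+1+\kappa)\le\kappa/2$. Since $H^s\subset C^{s-2}$, interpolation with Eq.~(\ref{low}) yields
\[
\|y\|_{C^3}\le C\|y\|_{C^0}^{1-\vartheta}\|y\|_{C^{s-2}}^{\vartheta}\le C\delta e^{-\kappa\tau/2}.
\]
Equation~(\ref{h3}) now gives $\|\partial_\tau z\|_{C^2}\le C\|y\|_{C^3}^2$, and integration completes Eq.~(\ref{est}). For small $\delta_0$ it follows that $\|v\|_{C^2}\le\eta/2$, which improves the assumption.

If $T$ is finite, the energy inequality at higher orders bounds every derivative up to $\tau=T$. The lapse and the determinant of the frame obey linear homogeneous equations with bounded coefficients, so they stay away from zero. The slice $\tau=T$ thus carries smooth data. As the lateral boundary is spacelike, local existence continues the solution in $\Omega$. Hence $T=\infty$, and the Lemma is proved.\\

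We turn to the big bang. Take $f=1$, with $e_0$ pointing to the past, and choose Kasner exponents with
\begin{equation}\label{kasner}
q_i>0,\qquad \sum q_i=1,\qquad \sum q_i^2+p^2=1 .
\end{equation}
This is the whole subcritical range of the Einstein-scalar theory~\cite{FRS}, and it implies $0<p^2\le\frac23$. For $\sigma=0$ set
\begin{equation}
z=(\hat K+\operatorname{diag}q,\ \hat P-p),\qquad y=(N,\hat e,\hat c,\hat a,\hat Q,\hat E,\hat B).
\end{equation}
For $\sigma>0$ we also require $p>0$ and $q_i+p/\sqrt6<1$; the latter holds, for example, near $q_i=\frac13$. With $\xi=e^{-\phi/\sqrt6}$ and $n=N/\xi^2$, set
\begin{equation}
z=(\hat K+\operatorname{diag}q,\ \hat\Pi-p),\qquad y=(n,\xi,\hat e,\hat c,\hat a,\hat\psi,\hat P,\hat Q,\hat E,\hat B).
\end{equation}
Our first result is the following.\\

(A) \textit{There are positive $s,\delta_0,\gamma,C$ such that all data on $|x|\le2$ with $\|(y,z)\|_{H^s}\le\delta\le\delta_0$ have a past development containing $\{\tau\ge0,\ |x|\le1\}$. The boundary $\tau=\infty$ lies at finite proper time, and $R\to-\infty$ uniformly there. The eigenvalues of $K/\theta$ converge to positive continuous functions of $x$. Moreover, there is a Weyl potential $\Phi$ such that}
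\begin{equation}\label{main}
\Delta\le C\delta e^{-\gamma\tau},\qquad \frac{|e_0\Phi|}{H}=\frac{3|p|}{\sqrt Z}+O(\delta).
\end{equation}
The Weyl vector thus diverges like the expansion rate, while its non-integrable part becomes negligible.\\

We verify the hypotheses of the Lemma. For $\sigma=0$, the coefficients $Nm$ and $N^2V$ are linear and quadratic in $y$. For $\sigma>0$,
\[
\nu=\frac{1-\xi^2}{\sqrt6\,(1+\xi^2)},\qquad Nm=\frac{\sqrt6}{2\beta}\,n\xi(1+\xi^2),
\]
and $N^2V$ and $N^2V'$ are $n^2$ times polynomials in $\xi$. In addition,
\[
\partial_\tau\xi=-\hat\Pi\xi/\sqrt6,\qquad \partial_\tau n=(\hat\theta+2\hat\Pi/\sqrt6)\,n .
\]
All coefficients are therefore smooth at $v=0$. By Eq.~(\ref{kasner}), the state $v=0$ formally solves the hatted evolution equations and constraints. Equations~(\ref{sym}) and (\ref{hat}) then give Eq.~(\ref{h1}) with $\mathcal F(0)=0$.

For the other two hypotheses we use Eqs.~(\ref{frame}) and (\ref{evol}) as written. Multiplied by $N^2$, the right-hand sides for $K$, and for $P$ if $\sigma=0$ or $\Pi$ if $\sigma>0$, have the form (\ref{h3}). In the equations for $y$ we have $N^2(D_i+a_i)P=\hat e_i\hat P$, and likewise for $\Pi$. These terms, like all others containing a derivative, are $O(|y||\partial v|)$. The remaining terms each contain a factor of $y$. So Eq.~(\ref{h2}) holds, with $\mathcal L$ diagonal and with the entries
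\begin{equation}
\begin{array}{ll}
\hat e_i,\ \hat a_i,\ \hat\psi_i: & 1-q_i,\\
\hat c_{ijk}\ (i\ne j): & 1+q_k-q_i-q_j,\\
\hat E_i,\ \hat B_i: & q_i,\\
N,\ \hat Q_i\quad(\sigma=0): & 1,\quad 1-q_i,\\
n,\ \xi,\ \hat P,\ \hat Q_i\quad(\sigma>0):\quad & 1-\frac{2p}{\sqrt6},\quad \frac{p}{\sqrt6},\quad \frac{p}{\sqrt6},\quad 1-q_i-\frac{p}{\sqrt6}.
\end{array}
\end{equation}
The second entry equals $2q_k$, $1-q_i$ or $1-q_j$. All entries are positive, and the Lemma applies.

By Eq.~(\ref{est}), $\hat K$ converges uniformly and stays within $O(\delta)$ of $-\operatorname{diag}q$. In particular $3NH=1+O(\delta)$. The lapse decays exponentially, so every causal curve in $\Omega$ has finite length. The trace of the Einstein equation is $R=4V-\Pi^2+\psi^2-P^2+Q^2$. Hence $N^2R=-p^2+O(\delta)$, which proves the blow-up.

It remains to establish Eq.~(\ref{main}). In both cases $N^2|W|\le CN(|\hat E|+|\hat B|)$. For $\sigma>0$ take $\Phi$ from Eq.~(\ref{pos}). Then $N(w-d\Phi)$ has components $(\hat P,\hat Q)/\beta m$, with $\beta m\ge\sqrt6$. The quantities $N^2(G-T[\phi])$ and $N^2(\Box\phi-V')$ are quadratic in $\hat P,\hat Q,\hat E,\hat B$, and $\partial_\tau\Phi=-\nu\hat\Pi$. Equation~(\ref{main}) follows.

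For $\sigma=0$ we \textit{define} the Weyl potential as the logarithmic change of length along the normal worldlines,
\begin{equation}
\Phi(\tau,x)=\int_0^\tau w(\partial_\tau)\,d\tau',\qquad\text{so that}\qquad \phi=\sqrt Z\,\Phi=\int_0^\tau\hat P\,d\tau' .
\end{equation}
Then $\|\phi\|_{C^2}\le C\tau$. The form $N(mA-d\phi)=\sqrt Z\,N(w-d\Phi)$ has no time component, and its spatial components are
\[
\hat Q_i-\hat e_i^I\partial_I\phi=O\big(\delta(1+\tau)e^{-\kappa\tau/2}\big).
\]
The source of the Einstein equation is the Maxwell tensor of $F$ plus $T[\phi]$ with $mA$ in place of $d\phi$. So $N^2(G-T[\phi])$ obeys the same bound. By Eq.~(\ref{est}), so does $N^2\Box\phi=-\partial_\tau\hat P+N^2(D+a)\cdot D\phi$. This proves (A), with $\gamma=\kappa/4$.\\

The proof for $\sigma=0$ works for any $m>0$ and any constant $V$. It therefore covers the general Einstein-Proca system, and with it Weyl's original quadratic theory~\cite{Ghilencea1}. Its hypothesis can be met for all exponents (\ref{kasner}). Take $h_{IJ}=l^2\delta_{IJ}$, $K=-\Theta\operatorname{diag}q$, $N=1/\Theta$, $Q=B=0$ and
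\[
P=\varrho\cos(mlx^1),\qquad E=-\varrho\sin(mlx^1)\,e_1,\qquad \varrho=p\sqrt{\Theta^2-2V/p^2}.
\]
These fields solve Eq.~(\ref{con}) exactly, and $\delta\to0$ when $l=\Theta^{-1/2}$ and $\Theta\to\infty$. Note that $W\neq0$ here. Indeed, the constraint $D\cdot E=-mP$ shows that for $\sigma=0$ an \textit{exactly} integrable solution of the unrestricted equations has $w=0$. The scalar behavior in (A) is thus invisible in Robertson-Walker symmetry. The same constraint forces $P$ to vanish somewhere on a closed slice. For $\sigma=0$, (A) can therefore hold in regions of a closed Universe, but everywhere only in an open one.\\

Consider now the future. Take $f=0$, with $e_0$ future directed, no variable $z$, and
\[
y=(K_{ij}-H_\infty\delta_{ij},\ e,\ c,\ \phi\mp\phi_0,\ \Pi,\ \psi,\ P,\ Q,\ E,\ B).
\]

(B) \textit{There are positive $s,\delta_0,\gamma,C$ such that all data on $|x|\le2$ with $\|y\|_{H^s}\le\delta\le\delta_0$ have a future development containing $\{\tau\ge0,\ |x|\le1\}$, on which}
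\begin{equation}\label{future}
|w|+|W|+|K_{ij}-H_\infty\delta_{ij}|+|r_{ij}|\le C\delta e^{-\gamma\tau}.
\end{equation}
\textit{Thus the Weyl connection tends to the Levi-Civita connection, and the expansion tends to that of de Sitter space.}\\

Here Eq.~(\ref{h1}) follows as before. Linearizing Eqs.~(\ref{frame}) and (\ref{evol}) gives Eq.~(\ref{h2}), with $\mathcal L$ block diagonal. Its eigenvalues are $3H_\infty$ and $6H_\infty$ for $K$, $H_\infty$ for $e,c,\psi$, $2H_\infty$ for $B$ and $3H_\infty$ for $P$. The blocks for $(E,Q)$ and $(\phi\mp\phi_0,\Pi)$ are
\[
\begin{pmatrix}2H_\infty&m\\-m&H_\infty\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\V''(\phi_0)&3H_\infty\end{pmatrix},
\]
and both have positive trace and determinant. The Lemma applies. Since $w=A/\beta-\nu\,d\phi$, it gives Eq.~(\ref{future}). For $\sigma>0$ it also gives $\Delta\le C\delta e^{-\gamma\tau}$.\\

The two ends can now be joined. Call a solution a \textit{Weyl-to-Riemann history} if (A) applies around every point of one Cauchy surface and (B) around every point of a later one, with uniform constants. In each of these two regions the local solutions patch together by geometric uniqueness, since signals travel only a coordinate distance $O(\delta)$. Such a solution has a curvature singularity in the past of every observer. It is also future causally geodesically complete. Indeed, along a causal geodesic with tangent $U$ in the region of (B), the derivative of $U^0$ is $-K_{ij}U^iU^j\le0$, so $\tau$ grows at most linearly in the affine parameter. Below, neighborhoods are taken in the space of data, in the uniform $C^k$ topology for a sufficiently large finite $k$.\\

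(C) \textit{Let $\alpha,\beta,\lambda>0$ be arbitrary.}

(i) \textit{For $\sigma=0$, a nonempty open set of data on hyperbolic space gives Weyl-to-Riemann histories.}

(ii) \textit{For $\sigma>0$, take any expanding flat Robertson-Walker solution on a three-torus, apart from finitely many orbits in the $(\phi,\dot\phi)$ plane, and any $\Delta_0>0$. All data in a neighborhood of its data give Weyl-to-Riemann histories on which $\Delta\le\Delta_0$ everywhere and $\Delta\to0$ at both ends. These include open sets with more than any prescribed number of $e$-folds of slow roll near the maximum of $V$.}\\

The hypotheses of (A) and (B) are open conditions. By Cauchy stability on the finite interval between the two surfaces, it suffices to find homogeneous solutions that satisfy them with arbitrarily small $\delta$. On hyperbolic space we use translates of a single chart. Homogeneity and finite speed of propagation then make Cauchy stability uniform.

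For (i) take the Bianchi V metric
\[
g=-dt^2+X(t)^2(dx^1)^2+Y(t)^2e^{2x^1}\left[(dx^2)^2+(dx^3)^2\right],
\]
with $E$ and $Q$ along $e_1$ and $B=0$. This form is preserved by the evolution. With $b=1/X$, the constraints become
\begin{equation}\label{bianchi}
\begin{gathered}
2bE=-mP,\qquad 2b(K_{11}-K_{22})=PQ,\\
\tfrac23(\theta^2-3V)=6b^2+\left|K_{ij}-\tfrac13\theta\delta_{ij}\right|^2+P^2+Q^2+E^2 .
\end{gathered}
\end{equation}
For large $H$ they are solved by
\[
K_{ij}=H\delta_{ij},\quad Q=0,\quad X=Y=H^{-1/2},\quad P^2=\frac{6H^2-6H-2V}{1+m^2/4H},\quad E=-\frac{mP}{2b}.
\]
Reverse $e_0$ and put $N=1/3H$. As $H\to\infty$ we have $\hat P^2\to\frac23$, while $\hat e$, $\hat c$ and $\hat E$ are $O(H^{-1/2})$. So (A) applies, with $q_i=\frac13$.

Toward the future we use Wald's argument~\cite{Wald}. The Raychaudhuri equation gives
\[
\dot\theta=V-|K|^2-P^2-\tfrac12E^2\le V-\tfrac13\theta^2,
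\]
and Eq.~(\ref{bianchi}) gives $\theta^2>3V$. Hence $\theta$ decreases, all the variables in Eq.~(\ref{bianchi}) stay bounded, and the solution exists for all later times with $\theta\to3H_\infty$. Each term on the right of the last constraint then tends to zero, and so $X,Y\to\infty$. Thus (B) applies at late times, which proves (i).

For (ii), isotropy and the last constraint in Eq.~(\ref{con}) give $A=0$. With scale factor $S$,
\begin{equation}
\ddot\phi+3H\dot\phi+V'=0,\qquad 3H^2=\tfrac12\dot\phi^2+V,\qquad \dot H=-\tfrac12\dot\phi^2 .
\end{equation}
Since $V\to\infty$ at large $|\phi|$ and $H$ decreases, LaSalle's principle shows that every orbit tends to a critical point in the future. The maximum is a saddle of the flow. Apart from it and its two stable separatrices, all orbits tend to $\pm\phi_0$ with $S\to\infty$, and so they satisfy (B) at late times. If $H$ is bounded in the past, the same principle shows that the orbit is an equilibrium or one of the two unstable separatrices. On all other orbits $H\to\infty$ in the past.

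To follow these orbits we compactify the phase plane, as in Ref.~\cite{BGKZ}. With $\ell=-\ln S$, $u=d\phi/d\ell$ and $\zeta=\tanh(\phi/\sqrt6)$,
\begin{equation}
\frac{d\zeta}{d\ell}=\frac{(1-\zeta^2)u}{\sqrt6},\qquad \frac{du}{d\ell}=\left(3-\frac{u^2}{2}\right)\left(u-\frac{V'}{V}\right).
\end{equation}
The function $(1-\zeta^2)^2V$ is a polynomial in $\zeta$, positive on $[-1,1]$. Hence $V'/V$ is smooth there and equals $\pm4/\sqrt6$ at $\zeta=\pm1$. The flow is smooth on the rectangle $|\zeta|\le1$, $|u|\le\sqrt6$. Since $H^2=V/(3-u^2/2)$, an orbit with $H\to\infty$ has its limit set on the boundary. The equilibria there, with their eigenvalues, are
\[
\pm(1,\sqrt6):\ (-2,-2),\qquad \pm(1,-\sqrt6):\ (2,-10),\qquad \pm(1,4/\sqrt6):\ \left(-\tfrac43,\tfrac53\right).
\]
Every boundary orbit tends to one of them, so the limit set contains one. A compact limit set that contains a hyperbolic saddle, without reducing to it, also contains one of its unstable separatrices (the Butler-McGehee lemma~\cite{FW}). The unstable separatrices of the third pair lead to the first or second pair. Those of the second pair lead to the first, which consists of sinks. The limit set is therefore a single equilibrium. No interior orbit tends to the second pair, and just two tend to the third.

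All remaining orbits tend to a sink. By the symmetry $\phi\to-\phi$ we may take it to be $(1,\sqrt6)$. With $N=1/3H$ and $e_0$ past directed, we have $\hat\Pi=u/3\to\sqrt{2/3}$, $\xi\to0$ and $n=O(\sqrt V/H)\to0$. Also $\hat e_i^I=\delta_i^I/3SH\to0$, because $d\ln(SH)/d\ell=u^2/2-1\to2$. So (A) applies with $q_i=\frac13$, for which $q_i+p/\sqrt6=\frac23$.

Choose the two surfaces so early and so late that $C\delta<\Delta_0$. Between them $\Delta$ vanishes on the background, and it is small for nearby data by Cauchy stability. Finally, the nonexceptional orbits are dense in the phase plane. Some of them therefore pass arbitrarily close to the equilibrium $\phi=\dot\phi=0$ and remain near it for arbitrarily many $e$-folds, with $H^2\approx1/48\sigma$ and $-\dot H/H^2\ll1$. Nearby solutions do the same. This proves (ii).

The open sets in (C) do contain inhomogeneous, non-integrable data. Start from a slice of one of the above backgrounds with $K_{ij}=H\delta_{ij}$, $Q=B=0$ and $P^2+\Pi^2>0$, and denote its fields by a subscript 0. Replace $E_0$ by any vector field close to it, and put $P_0=-D_0\cdot E_0/m$. Keep $H$ and $\phi$ fixed, and set $h=\Psi^4h_0$ and $(E^I,P,\Pi)=\Psi^{-6}(E_0^I,P_0,\Pi_0)$. The constraints reduce to
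\[
-8D_0^2\Psi+r_0\Psi+(6H^2-2V)\Psi^5=E_0^2\Psi^{-3}+(P_0^2+\Pi_0^2)\Psi^{-7}.
\]
At the background, the linearization in $\Psi$ is $-8D_0^2$ plus the positive constant $-4r_0+8E_0^2+12(P_0^2+\Pi_0^2)$. It is invertible on uniform H\"older spaces, so the implicit function theorem gives a solution for every sufficiently small change of $E_0$.\\

These results have definite limits. They concern open sets of data, not all data, and the theory is classical and contains no ordinary matter. The change of geometry is caused by the expansion; we make no claim about the thermal transition suggested in Ref.~\cite{DS}. For $\sigma=0$ the Weyl potential dominates the early Universe, but the later inflation is driven by the constant $V$ and does not end. A finite stage of slow roll, followed by a vacuum energy that is arbitrarily small with $\lambda$, is obtained here only for $\sigma>0$.

Within these limits, the geometrical reading of the cosmological scalar no longer needs integrability as a postulate. In Dirac's theory the Weyl vector generates its own potential near the singularity, and that potential stabilizes the big bang. With the $\bar R^2$ term, the same role is played by a fixed function of the inflaton, and the identification is nonlinearly stable from the big bang, through inflation, to the Riemannian era.

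\begin{thebibliography}{99}
\bibitem{Inflation} A. A. Starobinsky, Phys. Lett. B \textbf{91}, 99 (1980); A. H. Guth, Phys. Rev. D \textbf{23}, 347 (1981); A. D. Linde, Phys. Lett. B \textbf{108}, 389 (1982); A. Albrecht and P. J. Steinhardt, Phys. Rev. Lett. \textbf{48}, 1220 (1982).
\bibitem{DS} F. De Martini and E. Santamato, \textit{The geometrical nature of the cosmological inflation in the framework of the Weyl-Dirac conformal gravity theory}, arXiv preprint (2016).
\bibitem{Weyl} H. Weyl, \textit{Space, Time, Matter} (Dover, New York, 1952).
\bibitem{Dirac} P. A. M. Dirac, Proc. R. Soc. Lond. A \textbf{333}, 403 (1973).
\bibitem{Integrable} A. Barnaveli, S. Lucat and T. Prokopec, JCAP \textbf{01} (2019) 022; F. Millo, arXiv:2611.23449.
\bibitem{Smolin} L. Smolin, Nucl. Phys. B \textbf{160}, 253 (1979).
\bibitem{Ghilencea1} D. M. Ghilencea, JHEP \textbf{03} (2019) 049.
\bibitem{Ghilencea2} D. M. Ghilencea, \textit{Weyl $R^2$ inflation with an emergent Planck scale}, arXiv:1906.11572.
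\bibitem{TangWu} Y. Tang and Y.-L. Wu, arXiv:2006.02811; see also P. G. Ferreira, C. T. Hill, J. Noller and G. G. Ross, arXiv:1906.03415.
\bibitem{Harko} D. M. Ghilencea and T. Harko, arXiv:2110.07056.
\bibitem{Henneaux} M. Henneaux, \textit{The final Kasner regime inside black holes with scalar or vector hair}, arXiv:2202.04155.
\bibitem{RS} I. Rodnianski and J. Speck, Selecta Math. \textbf{24}, 4293 (2018).
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. \textbf{36}, 827 (2023).
\bibitem{OPR} H. Oude Groeniger, O. Petersen and H. Ringstr\"om, arXiv:2309.11370.
\bibitem{AHS} X. An, T. He and D. Shen, \textit{Stability of big bang singularity for the Einstein-Maxwell-scalar field-Vlasov system in the full strong sub-critical regime}, arXiv preprint (2025).
\bibitem{BOZ} F. Beyer, T. A. Oliynyk and W. Zheng, arXiv:2502.09210.
\bibitem{FG} A. Franco-Grisales, arXiv:2604.02104.
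\bibitem{Friedrich} H. Friedrich, Commun. Math. Phys. \textbf{107}, 587 (1986).
\bibitem{Ringstrom} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008).
\bibitem{Svedberg} C. Svedberg, Ann. Henri Poincar\'e \textbf{12}, 849 (2011).
\bibitem{DHN} T. Damour, M. Henneaux and H. Nicolai, Class. Quantum Grav. \textbf{20}, R145 (2003).
\bibitem{CB} Y. Choquet-Bruhat, \textit{General Relativity and the Einstein Equations} (Oxford University Press, 2009).
\bibitem{FS} G. Fournodavlos and J. Smulevici, Commun. Math. Phys. \textbf{385}, 1615 (2021).
\bibitem{Taylor} M. E. Taylor, \textit{Partial Differential Equations III} (Springer, New York, 1996), Chaps. 13 and 16.
\bibitem{Wald} R. M. Wald, Phys. Rev. D \textbf{28}, 2118 (1983).
\bibitem{BGKZ} V. A. Belinsky, L. P. Grishchuk, I. M. Khalatnikov and Ya. B. Zeldovich, Phys. Lett. B \textbf{155}, 232 (1985).
\bibitem{FW} H. I. Freedman and P. Waltman, Math. Biosci. \textbf{68}, 213 (1984).
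\end{thebibliography}

\end{document}
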